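\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Uniqueness and nondegeneracy for critical Choquard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
$$
-\Delta u+\kappa u=\big(|x|^{-\mu}*G(u)\big)G'(u)\quad\mbox{in }\R^3,\qquad 0<\mu<3,
$$
where $G$ is not homogeneous and may have upper critical growth. For a class of nonlinearities that contains $G(s)=\nu s^{6-\mu}+\tau s^{\zeta}$ with $5-\mu\le\zeta<6-\mu$, we prove that there is exactly one positive solution up to translations, and that it is nondegenerate and has Morse index one. No restriction is placed on $\kappa,\nu,\tau>0$. It follows that the associated singularly perturbed equation has exactly one single-peak solution at each nondegenerate critical point of its ground energy function.
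\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

The Choquard equation
\begin{equation}\label{pure}
-\Delta u+u=\big(|x|^{-\mu}*|u|^{\ell}\big)|u|^{\ell-2}u\qquad\mbox{in }\R^N
\end{equation}
appears, for $N=3$, $\mu=1$ and $\ell=2$, in Pekar's theory of the polaron, in Choquard's model of a plasma and in Penrose's model of self-gravitating matter; see the survey \cite{guide}. Alves, Gao, Squassina and Yang \cite{AGSY} considered its singularly perturbed version
\begin{equation}\label{SCP}
-\vr^2\Delta u+V(x)u=\vr^{\mu-3}\big(|x|^{-\mu}*(Q\,G(u))\big)Q(x)g(u)\qquad\mbox{in }\R^3,
\end{equation}
where $g=G'$ and $G$ grows like $s^{6-\mu}$, the upper critical power for the Hardy--Littlewood--Sobolev inequality. As $\vr\to0$, this problem is governed by the limit equation
\begin{equation}\label{A}
-\Delta u+\kappa u=\big(|x|^{-\mu}*G(u)\big)g(u),\qquad u\in H^1(\R^3).
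\end{equation}
The critical power alone gives no solution of \eqref{A}, so a critical $G$ has to be nonhomogeneous. The model case in \cite{AGSY} is
\begin{equation}\label{model}
G(s)=\nu s^{6-\mu}+\tau s^{\zeta},\qquad 5-\mu<\zeta<6-\mu,\quad \nu,\tau>0 .
\end{equation}
Those authors found ground states of \eqref{A} and concentrating solutions of \eqref{SCP} by variational methods. They pointed out that a Lyapunov--Schmidt reduction would require the uniqueness and nondegeneracy of the ground state of the limit equation, which were not known. The same obstacle is noted in \cite{CT}. The aim of this paper is to remove it.

For the homogeneous equation \eqref{pure} in the physical case, uniqueness is due to Lieb \cite{Li} and Ma and Zhao \cite{MZ}, and nondegeneracy to Lenzmann \cite{Len} and Wei and Winter \cite{WW}. Perturbative extensions followed, see for instance \cite{Se,Xi}. Very recently Fan, Li and Zhang \cite{FLZ} settled both questions for all subcritical $\ell\ge2$. Xia, Zhang and Zhang \cite{XZZ} did so for $\mu<N-2$, $\ell\geq2$, and for the whole existence range when $\mu=N-2$. Both proofs rest on the fact that the linearized operator maps a combination of $u$ and $x\cdot\nabla u$ to a multiple of $u$. This identity comes from homogeneity and is lost for \eqref{model}. For nonhomogeneous critical $G$, the limit profiles of ground states as $\kappa\to0$ and $\kappa\to\infty$ were studied in \cite{LMW}. We know of no uniqueness theorem for such $G$ that holds for all $\kappa$.

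The local theory shows that the loss of homogeneity matters. Pure powers are covered by Kwong's theorem \cite{Kw}. For $-\Delta u+\kappa u=u^5+u^{\ell}$ in $\R^3$, the theorem of Pucci and Serrin \cite{PS} gives uniqueness when $4\le \ell<5$ (see \cite{AIIKN}). On the other hand, D\'avila, del Pino and Guerra \cite{DPG} showed that uniqueness can fail for a sum of two powers when the lower one is less than $3$. For recent progress we refer to \cite{SZ}. The local proofs treat the radial equation as an initial value problem, which \eqref{A} is not.

We assume that $0<\mu<3$, that $G\in C^3((0,\infty))$ is positive, that $G(s)=0$ for $s\le0$, and that
\begin{itemize}
\item[$(G_1)$] $G(s)/s^{5-\mu}$ is concave on $(0,\infty)$;
\item[$(G_2)$] $sg'(s)/g(s)$ is nondecreasing on $(0,\infty)$;
\item[$(G_3)$] $G$ is not a multiple of $s^{6-\mu}$.
\end{itemize}

\begin{Rem}\label{convex}
Condition $(G_2)$ says that $\log g$ is a convex function of $\log s$. Hence $(G_1)$ and $(G_2)$ are preserved under sums and positive multiples. They hold for every positive combination of powers with exponents in $[5-\mu,6-\mu]$. In particular, the whole family \eqref{model} is admissible.
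\end{Rem}

The linearization of \eqref{A} at $u$ is
$$
L\varphi=-\Delta\varphi+\kappa\varphi-\big(|x|^{-\mu}*G(u)\big)g'(u)\varphi-g(u)\big(|x|^{-\mu}*(g(u)\varphi)\big).
$$

\begin{thm}[Uniqueness and nondegeneracy]\label{T1}
Suppose that $(G_1)$--$(G_3)$ hold. Then, for every $\kappa>0$, equation \eqref{A} has exactly one positive solution $u$ up to translations. It is radially decreasing about some point, $L$ has Morse index one, and
$$
\ker L=\operatorname{span}\{\partial_1u,\partial_2u,\partial_3u\}\qquad\mbox{in }H^1(\R^3).
$$
\end{thm}

We next return to \eqref{SCP}. Suppose that
\begin{itemize}
\item[$(VQ)$] $V,Q\in C^2(\R^3)$ are bounded together with their first and second derivatives, $\inf V>0$ and $\inf Q>0$.
\end{itemize}
For $\xi\in\R^3$, let $U_\xi$ be the positive radial solution of \eqref{A} with $\kappa=V(\xi)$ and with $Q(\xi)G$ in place of $G$. Let $\mathcal M(\xi)$ be its energy. This is the analogue of the ground energy function of Wang and Zeng \cite{WZ}. The next result extends to \eqref{SCP} the theorems of Floer and Weinstein \cite{FW} and Grossi \cite{Gr} at nondegenerate critical points.

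\begin{thm}[Semiclassical limit: existence and local uniqueness]\label{T2}
Suppose that $(G_1)$--$(G_3)$ and $(VQ)$ hold. Then $\mathcal M\in C^2$. If $\xi_0$ is a nondegenerate critical point of $\mathcal M$, there are $\vr_0,\delta>0$ such that, for $0<\vr<\vr_0$, equation \eqref{SCP} has exactly one solution $u_\vr$ satisfying
$$
\|u_\vr(\xi+\vr\,\cdot)-U_{\xi_0}\|_{H^1}<\delta\quad\mbox{for some $\xi$ with }|\xi-\xi_0|<\delta .
$$
This solution is positive, and $u_\vr(\xi_\vr+\vr\,\cdot)\to U_{\xi_0}$ in $H^1(\R^3)$ for some $\xi_\vr\to\xi_0$.
\end{thm}

\begin{Rem}
If $Q$ is constant, the nondegenerate critical points of $\mathcal M$ are those of $V$. If $V$ is constant, they are those of $Q$. Saddle points are allowed. For \eqref{model}, the rescaled ground states of \cite{AGSY} converge in $H^1$. So under $(VQ)$ they are unique for small $\vr$ whenever the set on which they concentrate is a single nondegenerate point.

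Theorem \ref{T1} does not cover every perturbation allowed in \cite{AGSY}, and it leaves the exponents $\zeta<5-\mu$ open. In view of \cite{DPG}, some restriction on $\zeta$ is to be expected.
\end{Rem}

Let us describe the proof of Theorem \ref{T1}. On radial functions $\varphi$, the quadratic form of $L$ has a Perron--Frobenius structure in the variable $(\varphi/u)'$. For pure powers this is the idea of \cite{FLZ}, and it appears in \cite{XZZ} as the invariance of a monotone cone. We extend it to general $G$. It then suffices to find a positive supersolution in this variable, and two new ingredients provide one.

The first is the test function $x\cdot\nabla u+c\,G(u)/g(u)$, on which the nonlocal part of $L$ can be computed exactly. The quotient $G/g$ is reminiscent of the quotient $F/f$ in \cite{PS}. The second is a differential inequality for $(1-\Delta)^{-1}u/u$, which is proved in the Appendix and controls the remaining terms for all values of the parameters. Uniqueness then follows by continuation, as in \cite{FL,FLZ}, once we have a priori bounds that exclude bubbling.

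\vskip3pt
\noindent{\bf Basic notations:}

\noindent$\bullet$ $p=6-\mu$ and $q=5-\mu$, so that $p=q+1$ and $q>2$. We write $I(x)=|x|^{-\mu}$.

\noindent$\bullet$ $E=H^1(\R^3)$ has norm $\|\cdot\|$, and $|\cdot|_s$ is the norm of $L^s(\R^3)$.

\noindent$\bullet$ $B_R$ is the open ball of radius $R$ about the origin. Radial functions are regarded as functions of $r=|x|$.

\noindent$\bullet$ $c$, $C$ are positive constants that may change from line to line.

\section{Autonomous critical equation}

A dilation reduces \eqref{A} to the case $\kappa=1$ and multiplies $G$ by a constant. We therefore take $\kappa=1$, except in Section \ref{semi}. Set
$$
\eta(s)=\frac{pG(s)}{sg(s)}-1,\qquad \gamma(s)=\frac{sg'(s)}{g(s)} .
$$

\begin{lem}\label{LG}
For $s>0$ we have $qG\le sg\le pG$ and $q-1\le\gamma\le q$. The function $\eta$ is nonincreasing, $0<\eta\le1/q$, and
\begin{equation}\label{eta}
(s\eta)'=q-(1+\eta)\gamma\ge q\eta^2 .
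\end{equation}
\end{lem}
\begin{proof}
The function $G/s^q$ is positive and concave. Hence it is nondecreasing and $G/s^p$ is nonincreasing. This gives $qG\le sg\le pG$, that is, $0\le\eta\le1/q$. The equality in \eqref{eta} is a direct computation. The inequality $(G/s^q)''\le0$ reads $\gamma\le q(1-\eta)$, which gives the inequality in \eqref{eta}.

Since $(sg)'=(1+\gamma)g$, the quotient $sg/G$ is the mean of $1+\gamma$ over $(0,s)$ with weight $g$. By $(G_2)$ it is nondecreasing and at most $1+\gamma(s)$. Thus $\eta$ is nonincreasing and $\gamma\ge q-1$. If $\eta(s_0)=0$, then $\eta=0$ on $[s_0,\infty)$ and $1+\gamma=p$ on $(0,s_0)$, which contradicts $(G_3)$.
\end{proof}

In particular, $G(s)/G(1)$ lies between $s^q$ and $s^p$, the function $g(s)/s$ is increasing, and $G\in C^2(\R)$.

\begin{lem}[Regularity and symmetry]\label{sym}
Every nontrivial solution $u$ of \eqref{A} is positive and of class $C^2$, and $u,\nabla u$ decay exponentially. The potential $A=I*G(u)$ is $C^1$ and bounded together with its gradient. After a translation, $u$ is radial and $u'<0$ for $r>0$.
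\end{lem}
\begin{proof}
Testing with the negative part gives $u\ge0$. We use \cite[Proposition 3.1]{MS}: if $u\in E$ solves $-\Delta u+u=(I*H_1u)H_2$ with $H_1,H_2\in L^{6/(3-\mu)}+L^{6/(5-\mu)}$, then $u\in L^s$ for $2\le s<18/(3-\mu)$. This applies with $H_1=G(u)/u$ and $H_2=g(u)$. Hence $G(u)\in L^s$ for all $s$ near $3/(3-\mu)$, and $A$ is bounded.

Since $g(u)\le C(u+u^{5-\mu})$, a subcritical bootstrap gives $u\in W^{2,s}$ for $2\le s<\infty$. So $u>0$ and $Ag(u)/u\to0$ at infinity. The decay follows by comparison and interior estimates. Then $\nabla A=I*\nabla G(u)$ is bounded and continuous, and $u\in C^2$.

For the symmetry we move planes, as in \cite{MZ}. Given a unit vector $e$, let $u^t$ and $A^t$ be the reflections of $u$ and $A$ in the plane $\{x\cdot e=t\}$. Let $w=(u-u^t)^+$ on $\Sigma_t=\{x\cdot e>t\}$, extended by zero, and let $D=\{w>0\}$. The reflected kernel is positive and smaller than $I$, so $A-A^t\le I*(g(u)w)$ on $\Sigma_t$. Testing the equation for $u-u^t$ with $w$ and using the Hardy--Littlewood--Sobolev inequality, we get
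$$
\|w\|^2\le C\Big(|u^{q-2}1_D|_{3/2}+|g(u)1_D|^2_{6/(5-\mu)}\Big)\|w\|^2 .
$$
The bracket tends to zero as $t\to\infty$. It also tends to zero as $t\uparrow t_0$ if $u<u^{t_0}$ in $\Sigma_{t_0}$. By the strong maximum principle, the plane can be moved until $u=u^t$. Hopf's lemma then gives the strict monotonicity.
\end{proof}

From now on $u$ is a positive radial solution, and
$$
W=\frac{Ag(u)}{u},\qquad v=ru,\qquad y=-\frac{u'}u,\qquad Y=ry,\qquad \lambda_0=\eta(u),\qquad \chi_0=\frac{\lambda_0'}{2y}.
$$
As a convolution of radially decreasing functions, $A$ is nonincreasing. Hence $W$ is strictly decreasing. We have $v''=(1-W)v$. Moreover $2\chi_0=\eta-(s\eta)'$ at $s=u$, so Lemma \ref{LG} gives
\begin{equation}\label{l0}
0<\lambda_0\le1/q,\qquad 0\le2\chi_0\le\lambda_0(1-q\lambda_0).
\end{equation}

\subsection{Poho\v zaev and comparison inequalities}
Identities of the following cumulative type were used for pure powers in \cite{XZZ}.

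\begin{lem}\label{poh}
Let $\Pi(R)=\int_0^R(\lambda_0W-2)v^2dr$ and $c_0=1-2/q$. Then
$$
\Pi(\infty)=0,\qquad v^2Y'\ge c_0\,rWv^2+\Pi\quad\mbox{on }(0,\infty).
$$
\end{lem}
\begin{proof}
The function $v^2Y'=r\big(v'^2+(W-1)v^2\big)-vv'$ vanishes at $0$ and at $\infty$. Its derivative is $(2W+rW'-2)v^2$. Put $H=ug(u)-2G(u)$, so that $u^2W'=ug(u)A'+AH'$. An integration by parts gives
\begin{equation}\label{poh1}
v^2Y'(R)=R^3AH+\Pi(R)+\frac1{4\pi}\int_{B_R}G(u)\,(2x\cdot\nabla A+\mu A)\,dx .
\end{equation}
Here $R^3AH\ge c_0RWv^2$. For $I_t(x)=(t+|x|^2)^{-\mu/2}$ we have
$$
(2x\cdot\nabla_x+\mu)I_t(x-x')=\mu\,\frac{t+|x'|^2-|x|^2}{(t+|x-x'|^2)^{1+\mu/2}} .
$$
Multiply by $G(u(x))G(u(x'))$ and integrate over $B_R\times\R^3$. The antisymmetric part cancels on $B_R\times B_R$, and what remains is positive. Letting $t\to0$, we see that the last term in \eqref{poh1} is nonnegative. Finally,
\begin{equation}\label{dil}
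x\cdot\nabla A=I*\big(x\cdot\nabla G(u)\big)+(3-\mu)A .
\end{equation}
Multiplying by $G(u)$ and integrating by parts, we find that the last term in \eqref{poh1} tends to zero as $R\to\infty$. Thus $\Pi(\infty)=0$.
\end{proof}

The next lemma is the main estimate. It is proved in the Appendix. Let
$$
\Gamma(s)=s-2s^2+\tfrac49s^3 .
$$

\begin{lem}[Comparison]\label{comp}
Let $\lambda\in C^1([0,\infty))$ satisfy $0<\lambda\le\frac59$ and $0\le\lambda'\le y\,\Gamma(\lambda)$, and put $\chi=\lambda'/(2y)$. Then, for each $R>0$, at least one of the numbers
$$
\int_0^R\big((\lambda-\chi)W-2\big)v^2dr,\qquad \int_R^\infty(2-\lambda W)v^2dr
$$
is strictly larger than $\frac12v(R)^2\lambda'(R)$.
\end{lem}

We shall apply it twice. By \eqref{l0}, $\lambda_0$ satisfies its hypotheses. Since $\chi_0\ge0$ and $\Pi(\infty)=0$, both numbers are then at most $\Pi(R)$. Together with Lemma \ref{poh}, this yields
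\begin{equation}\label{first}
v^2Y'>\Pi>\tfrac12v^2\lambda_0'\ge0\qquad\mbox{on }(0,\infty).
\end{equation}
For the second application, let $\langle\cdot\rangle$ denote the mean with respect to $Wv^2dr$, and define
\begin{equation}\label{theta}
1-\theta=\frac{\langle\chi_0\rangle}{q-\langle\lambda_0\rangle+\langle\chi_0\rangle}\in[0,1),\qquad a=q(1-\theta),\qquad \lambda=a+\theta\lambda_0,\qquad\chi=\theta\chi_0 .
\end{equation}

\begin{lem}\label{second}
With the choice \eqref{theta}, the function
$$
\mathcal C(R)=\int_0^R\big((\lambda-\chi)W-2\big)v^2dr-\tfrac12v(R)^2\lambda'(R)
$$
is positive on $(0,\infty)$ and tends to zero at infinity.
\end{lem}
\begin{proof}
The choice of $\theta$ gives $\langle\lambda-\chi\rangle=\langle\lambda_0\rangle$. Hence $\mathcal C(\infty)=\Pi(\infty)=0$, and
$$
\mathcal C(R)\ge\int_R^\infty(2-\lambda W)v^2dr-\tfrac12v(R)^2\lambda'(R).
$$
It remains to check the hypotheses of Lemma \ref{comp}. With $s=q\lambda_0\in(0,1]$, \eqref{l0} gives
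$$
(14q-1)\chi_0+\lambda_0\le7s(1-s)+\frac{s(1+s)}{2q}\le\frac{29s-27s^2}{4}\le\frac{841}{432}<q .
$$
Taking means, we obtain $a\le\frac1{14}$. Therefore $\lambda\le\frac1q+a(1-q^{-2})\le\frac{31}{56}<\frac59$.

Next, $q/\theta=q^2/(q-a)\ge2+a$, so \eqref{l0} gives $\lambda'/y\le\lambda-a-(2+a)(\lambda-a)^2$. Thus
$$
\Gamma(\lambda)-\lambda'/y\ge\tfrac49\lambda^3+a(1-4\lambda+\lambda^2)+2a^2(1-\lambda).
$$
The right-hand side is positive if $a=0$ or $\lambda\le\frac4{15}$. Otherwise, divide it by $a$. Since $\frac49\lambda^3\ge(1-\lambda)/98$ for $\lambda\ge\frac4{15}$, the quotient is nonincreasing in $a\in(0,\frac1{14}]$. At $a=\frac1{14}$ it equals
$$
\tfrac{56}9\lambda^3+\lambda^2-\tfrac{29}7\lambda+\tfrac87\ge\tfrac17\lambda-\tfrac1{49}>0,
$$
where we bounded a convex function by its tangent at $\lambda=\frac37$.
\end{proof}

\subsection{Nondegeneracy}
Set
$$
\sigma=ug(u),\quad J(x,x')=\sigma(x)I(x-x')\sigma(x'),\quad m_0=\sigma\,(I*\sigma),\quad m=m_0+(\gamma(u)-1)A\sigma .
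$$
We use the same letters for the finite measures with these densities, and write $|m|=m(\R^3)$. Note that $m\ge m_0>0$, and that $m_0$ is the marginal of $J$. The equation for $u$ gives
\begin{align}
uL(uw)&=-\dv(u^2\nabla w)+(1-\gamma(u))A\sigma w-\sigma\,(I*(\sigma w))\label{L1}\\
&=-\dv(u^2\nabla w)+\int J(x,x')\big(w(x)-w(x')\big)dx'-mw .\label{L2}
\end{align}
For $0<r\le s$ define
$$
\mathcal K(r,s)=\mathcal K(s,r)=\frac{m(B_r)\,m(B_s^c)}{|m|}-J(B_r\times B_s^c).
$$
The next lemma extends the covariance inequality of \cite{FLZ} to nonhomogeneous $G$. The log-concavity used in its proof also appears in \cite{XZZ}.

\begin{lem}\label{kernel}
$\mathcal K\ge0$.
\end{lem}
\begin{proof}
\emph{The case $\mu\ge1$.} The function $I*(\sigma1_{B_s^c})$ is radial and subharmonic in $B_s$, hence nondecreasing there. By $(G_2)$, the function $m/\sigma=I*\sigma+(\gamma(u)-1)A$ is nonincreasing. The number $J(B_r\times B_s^c)/m(B_r)$ is the $m$-mean over $B_r$ of the quotient of these two functions. It is therefore nondecreasing in $r\le s$, and it suffices to treat $r=s$.

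Since $I$ is positive definite, $J(B_s\times B_s^c)^2\le J(B_s\times B_s)J(B_s^c\times B_s^c)$. This is equivalent to
$$
J(B_s\times B_s^c)\le\frac{m_0(B_s)m_0(B_s^c)}{m_0(B_s)+m_0(B_s^c)} .
$$
The right-hand side increases when $m_0$ is replaced by $m$.

\emph{The case $\mu<1$.} The mean of $I(x-x')$ over $|x|=r$, $|x'|=s$ is
$$
\bar I(r,s)=\frac{(r+s)^{2-\mu}-|r-s|^{2-\mu}}{2(2-\mu)rs}=(rs)^{-\mu/2}k_0\Big(\log\frac sr\Big),\qquad k_0(t)=e^{-\mu|t|/2}\Big(1-\sum_{n\ge1}c_ne^{-2n|t|}\Big),
$$
where $c_n=-\binom{2-\mu}{2n+1}/(2-\mu)>0$. The function $\log k_0$ is even, of class $C^1$, and concave on $(0,\infty)$. Hence it is concave on $\R$. Consequently $\bar I(r_1,s_2)\bar I(r_2,s_1)\le\bar I(r_1,s_1)\bar I(r_2,s_2)$ whenever $r_1<r_2$ and $s_1<s_2$. Integrating, we get
$$
J(B_r\times B_s^c)J(B_r^c\times B_s)\le J(B_r\times B_s)J(B_r^c\times B_s^c),
$$
which is equivalent to $J(B_r\times B_s^c)\le m_0(B_r)m_0(B_s^c)/|m_0|$.

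By Lemma \ref{LG}, $\frac{2q-1}{q+1}m_0\le m\le\frac{2q-1}{q}m_0$. Here $q>4$, so $(\frac{2q-1}{q+1})^2\ge\frac{2q-1}q$, and the claim follows.
\end{proof}

\begin{Prop}[Radial nondegeneracy]\label{rad}
We have $\langle Lu,u\rangle<0$, and $\langle L\varphi,\varphi\rangle>0$ for every radial $\varphi\in E\setminus\{0\}$ with $\langle Lu,\varphi\rangle=0$. In particular, on radial functions $L$ has Morse index one and trivial kernel.
\end{Prop}
\begin{proof}
By \eqref{L2}, $uLu=-m$, which gives the first claim. With $\theta$ as in \eqref{theta}, put
$$
z=-Y+\tfrac\theta2(1+\lambda_0),\qquad\mbox{so that}\qquad uz=ru'+\frac{\theta p}{2}\,\frac{G(u)}{g(u)} .
$$
The radial equation shows that $z\in C^2(0,\infty)$. By \eqref{first}, $f:=-z'=Y'-\frac\theta2\lambda_0'$ is positive.

Applying $x\cdot\nabla$ to \eqref{A} and using \eqref{dil}, we find $uL(ru')=(qW-2)u^2$. For $w=1+\lambda_0$ we have $\sigma w=pG(u)$, so that $I*(\sigma w)=pA$. Then \eqref{L1} and the equality in \eqref{eta} give
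$$
uL(uw)=-\dv(u^2\nabla\lambda_0)+2(\lambda_0-\chi_0-q)Wu^2 .
$$
Adding the two identities, we obtain
$$
\int_{B_R}uL(uz)\,dx=4\pi\,\mathcal C(R).
$$
We now compute the same integral from \eqref{L2}:
$$
4\pi\,\mathcal C(R)=4\pi v(R)^2f(R)+\iint_{B_R\times B_R^c}J(x,x')\big(z(x)-z(x')\big)dx\,dx'-\int_{B_R}mz\,dx .
$$
Letting $R\to\infty$ gives $\int mz=0$. Hence
$$
\int_{B_R}mz\,dx=\frac1{|m|}\iint_{B_R\times B_R^c}m(x)m(x')\big(z(x)-z(x')\big)dx\,dx' .
$$
Since $z(x)-z(x')=\int_{|x|}^{|x'|}f$, it follows that
\begin{equation}\label{super}
4\pi v(R)^2f(R)-\int_0^\infty\mathcal K(R,s)f(s)\,ds=4\pi\,\mathcal C(R).
\end{equation}

Let $\varphi=uw\in C_c^\infty(\R^3)$ be radial. By \eqref{L2} and Fubini's theorem,
\begin{align*}
\langle L\varphi,\varphi\rangle+\frac{\langle Lu,\varphi\rangle^2}{|m|}
&=\int u^2|\nabla w|^2dx-\frac12\iint\Big(\frac{m(x)m(x')}{|m|}-J(x,x')\Big)\big(w(x)-w(x')\big)^2dx\,dx'\\
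&=4\pi\int_0^\infty v^2w'^2dr-\int_0^\infty\!\!\int_0^\infty\mathcal K(r,s)w'(r)w'(s)\,dr\,ds .
\end{align*}
We use Lemma \ref{kernel}, identity \eqref{super} and the inequality
$$
2w'(r)w'(s)\le w'(r)^2\frac{f(s)}{f(r)}+w'(s)^2\frac{f(r)}{f(s)}
$$
to conclude that
$$
\langle L\varphi,\varphi\rangle+\frac{\langle Lu,\varphi\rangle^2}{|m|}\ge4\pi\int_0^\infty\frac{\mathcal C}{f}\,w'^2dr .
$$
By density and Fatou's lemma, this holds for every radial $\varphi\in E$. By Lemma \ref{second}, the right-hand side is positive unless $\varphi$ is a multiple of $u$. The proposition follows.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $G_t(s)=(1-t)s_+^q+tG(s)$ for $t\in[0,1]$. By Remark \ref{convex}, each $G_t$ satisfies $(G_1)$--$(G_3)$, so Section 2 applies to it.

\begin{lem}[A priori bounds]\label{bounds}
There are $c,C>0$, independent of $t\in[0,1]$, such that every positive radial solution of \eqref{A} with nonlinearity $G_t$ satisfies $u(0)\ge c$ and $u(r)\le Ce^{-cr}$.
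\end{lem}
\begin{proof}
The numbers $G_t(1)$ and $\eta_t(1)$ are bounded above and away from zero, and we drop the index $t$. We have $rY'=Y^2-Y+r^2(W-1)$. By \eqref{first} and Lemma \ref{poh}, $rY'\ge c_0r^2W>0$. Combining the two gives
\begin{equation}\label{logi}
rY'\ge c_0\,(Y-Y^2+r^2).
\end{equation}
Thus $Y'\ge\frac34c_0r$ wherever $Y\le r/2$. Since $Y(0)=0$, it follows that $Y\ge\frac14c_0\min\{r^2,r\}$. So there is a unique $r_0$ with $Y(r_0)=\frac12$, and $r_0\le C$.

Integrating $rY'\ge c_0Y(1-Y)$, we get $Y\le(r/r_0)^{c_0}$ for $r\le r_0$ and $1-Y\le(r_0/r)^{c_0}$ for $r\ge r_0$. Since $ru'/u=-Y$ and $rv'/v=1-Y$, these estimates yield
\begin{equation}\label{harn}
u(0)\le Cu(r_0),\qquad v(r)\le Cv(r_0)e^{-cr}\quad\mbox{for all }r .
\end{equation}

Suppose that $u(r_0)\ge1$. By \eqref{eta}, $u\lambda_0\ge\eta(1)$ on $[0,r_0]$. Using $\Pi(\infty)=0$ and \eqref{harn}, we obtain
$$
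Cv(r_0)^2\ge2\int_0^\infty v^2dr\ge\eta(1)\int_0^{r_0}Wu\,r^2dr\ge-\eta(1)\,r_0^2u'(r_0)=\tfrac12\eta(1)v(r_0).
$$
Hence $v(r_0)\ge c$. On the other hand, $u>0$ solves $-\Delta u=(W-1)u$ with $W$ decreasing. Comparison with the first Dirichlet eigenvalue of $B_{r_0}$ gives $W(r_0)\le1+\pi^2r_0^{-2}\le Cr_0^{-2}$. Also $A(r_0)\ge c\,r_0^{3-\mu}G(u(r_0))$, so that $W(r_0)\ge c\,r_0^{3-\mu}u(r_0)^{2q-2}$. The two bounds on $W(r_0)$ give
$$
v(r_0)^q\,u(r_0)^{q-2}\le C .
$$
Therefore $u(r_0)\le C$ in all cases, and \eqref{harn} gives $u\le Ce^{-cr}$. Finally, $A$ is now uniformly bounded and $1\le W(0)\le Cu(0)^{q-2}$.
\end{proof}

\noindent$\bullet$ {\bf Step 1. Existence and uniqueness.}
Let $\mathcal S$ be the set of pairs $(t,u)$ such that $u$ is a nontrivial radial solution with nonlinearity $G_t$. By Lemma \ref{bounds} and elliptic estimates, $\mathcal S$ is compact in $[0,1]\times E_{\rm rad}$. The map
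$$
(t,u)\mapsto u-(1-\Delta)^{-1}\big[(I*G_t(u))G_t'(u)\big]
$$
is of class $C^1$ on $[0,1]\times E_{\rm rad}$. Its derivative in $u$ is a compact perturbation of the identity, and it is injective on $\mathcal S$ by Proposition \ref{rad}. By the implicit function theorem, the number of solutions is finite and independent of $t$.

For $t=0$ the nonlinearity is the subcritical power $s^q$ with $q>2$, and this number is one by \cite[Theorem 1.3]{FLZ}. One can also deduce this from Proposition \ref{rad} by the argument of \cite{XZZ}. Indeed, the radial Nehari manifold is connected, and the energy is bounded below and satisfies the Palais--Smale condition on it. So a minimizer exists. Every critical point is a strict local minimum, and the mountain pass theorem excludes a second one.

Together with Lemma \ref{sym}, this proves existence and uniqueness up to translations.

\vskip3pt
\noindent$\bullet$ {\bf Step 2. The kernel and the Morse index.}
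Write $L=(1-\Delta)(1-T)$, where $T$ is compact and self-adjoint on $E$. Fix a unit vector $e$ and consider the functions that are odd across the plane $e^\perp$. On $\{x\cdot e>0\}$, the reflected kernels of $I$ and of $(1-\Delta)^{-1}$ are positive, so $T$ is positivity improving there. It fixes the positive function $-\partial_eu$. By the Perron--Frobenius theorem, $1$ is the largest eigenvalue of $T$ on this subspace, and it is simple.

Hence an eigenfunction of $T$ with eigenvalue larger than $1$ is even across every plane through the origin, and so is radial. The same holds for an element of $\ker L$ that is orthogonal to $\partial_1u,\partial_2u,\partial_3u$. Proposition \ref{rad} now completes the proof.\qed

\section{Critical equation with potentials}\label{semi}

Here we prove Theorem \ref{T2}. Put $U=U_{\xi_0}$, $V_{\vr,\xi}=V(\xi+\vr\,\cdot)$ and $Q_{\vr,\xi}=Q(\xi+\vr\,\cdot)$. For $\vr>0$, a function $u$ solves \eqref{SCP} if and only if $w=u(\xi+\vr\,\cdot)$ is a critical point of
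$$
\Phi_{\vr,\xi}(w)=\frac12\int\big(|\nabla w|^2+V_{\vr,\xi}w^2\big)dx-\frac12\int\big(I*(Q_{\vr,\xi}G(w))\big)Q_{\vr,\xi}G(w)\,dx .
$$
Write $\Phi_{\vr,\xi}'(w)=S_{\vr,\xi}w-N_{\vr,\xi}(w)$ with $S_{\vr,\xi}=-\Delta+V_{\vr,\xi}$. We first solve, for $(w,\beta)\in E\times\R^3$,
\begin{equation}\label{LS}
w=S_{\vr,\xi}^{-1}\Big(N_{\vr,\xi}(w)+\sum_j\beta_j\partial_jU\Big),\qquad\int w\,\partial_jU\,dx=0\quad(j=1,2,3).
\end{equation}

The operators $S_{\vr,\xi}^{-1}$ and their derivatives in $\xi$ are uniformly bounded and strongly continuous in $(\vr,\xi)$, including at $\vr=0$. The operator $N'_{\vr,\xi}(w):E\to E^*$ is compact. It is also norm continuous in $(\vr,\xi,w)$, by dominated convergence and the Hardy--Littlewood--Sobolev inequality. Hence the equations \eqref{LS} and their first derivatives in $(\xi,w,\beta)$ are jointly continuous.

At $(\vr,\xi,w,\beta)=(0,\xi_0,U,0)$, the derivative in $(w,\beta)$ is Fredholm of index zero, and it is injective by Theorem \ref{T1}. We obtain a locally unique solution $(w_{\vr,\xi},\beta_{\vr,\xi})$, which is continuous in $(\vr,\xi)$ together with its derivative in $\xi$. The same argument works with $H^2$ and $L^2$ in place of $E$ and $E^*$. By local uniqueness, $w_{\vr,\xi}\in H^2$.

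Set $\Psi(\vr,\xi)=(\nabla_\xi\Phi_{\vr,\xi})(w_{\vr,\xi})$. Both $\Psi$ and $\partial_\xi\Psi$ are continuous. Differentiating the identity $\Phi_{\vr,\xi+\vr h}(w(\cdot+h))=\Phi_{\vr,\xi}(w)$ at $h=0$ gives
$$
\sum_j(\beta_{\vr,\xi})_j\int\partial_jU\,\partial_kw_{\vr,\xi}\,dx=-\vr\,\Psi_k(\vr,\xi).
$$
The matrix on the left is invertible for $(\vr,\xi)$ near $(0,\xi_0)$. For $\vr=0$ we get $\beta_{0,\xi}=0$, so $w_{0,\xi}$ is a translate of $U_\xi$ by Theorem \ref{T1}. Hence $\mathcal M(\xi)=\Phi_{0,\xi}(w_{0,\xi})$ and $\nabla\mathcal M=\Psi(0,\cdot)$. So far $\xi_0$ was arbitrary, and therefore $\mathcal M\in C^2$.

For $\vr>0$, we have $\beta_{\vr,\xi}=0$ if and only if $\Psi(\vr,\xi)=0$. If $\xi_0$ is a nondegenerate critical point of $\mathcal M$, this equation has a unique solution $\xi_\vr$ in a fixed neighborhood of $\xi_0$, and $\xi_\vr\to\xi_0$. This gives $u_\vr$, which is positive by the maximum principle.

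Conversely, let $u$ be a solution as in the statement, and let $w=u(\xi+\vr\,\cdot)$. By the implicit function theorem, there is $h=O(\delta)$ such that $w(\cdot+h)$ is orthogonal to each $\partial_jU$. Then $(w(\cdot+h),0)$ solves \eqref{LS} with $\xi+\vr h$ in place of $\xi$. For small $\delta$, local uniqueness gives $w(\cdot+h)=w_{\vr,\xi+\vr h}$ and then $\xi+\vr h=\xi_\vr$. Hence $u=u_\vr$.\qed

\section{Appendix: estimates}

We prove Lemma \ref{comp}. We use only that $u$ is a positive, radially decreasing, exponentially decaying solution of $-\Delta u+u=Wu$ with $W$ positive and decreasing. Define
$$
\mathcal U=2(1-\Delta)^{-1}u=\frac1{4\pi}\,e^{-|x|}*(Wu),\qquad\omega=\frac{\mathcal U}u,\qquad d=1-(W-1)\omega^2 .
$$
The convolution formula shows that $-\mathcal U\le\mathcal U'\le0$. Thus
\begin{equation}\label{om1}
\omega(y-1)\le\omega'\le\omega y .
\end{equation}
From $v''=(1-W)v$ and $(\omega v)''=\omega v-2v$ we get $(v^2\omega')'=(\omega W-2)v^2$. Since $v^2\omega'$ vanishes at $0$ and at $\infty$,
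\begin{equation}\label{om2}
v(R)^2\omega'(R)=\int_R^\infty(2-\omega W)v^2dr .
\end{equation}
Moreover $\omega'\ge0$. Indeed, on a maximal interval where $\omega'<0$, the function $\omega W-2$ would be decreasing. But $v^2\omega'$ is negative there and vanishes at both ends, so its derivative would have to pass from negative to positive values.

\begin{lem}\label{A1}
We have $\omega'^2\ge d-\omega^2$ everywhere, and $\omega'^2\ge(1-2\omega^2)d$ wherever $\omega\le\frac23$.
\end{lem}
\begin{proof}
Let $X=v+v'$ and $\psi=\omega v+(\omega v)'=\omega X+\omega'v$. Then $X'=X-Wv$ and $\psi'=\psi-2v$. Therefore
\begin{equation}\label{X}
X(r)=\int_r^\infty e^{r-s}Wv\,ds>0,\qquad\psi(r)-v(r)=\int_r^\infty e^{r-s}X\,ds>0 .
\end{equation}
For constants $\alpha,k>0$, the function $D=\psi^2-\alpha v^2-X^2/k^2$ satisfies
$$
D'-2D=-2v\big[2\psi-2\alpha v-(W/k^2-\alpha)X\big].
$$
Suppose that the bracket is nonnegative on $[R,\infty)$. Then $e^{-2r}D$ decreases to zero, so $D\ge0$ there. The Cauchy--Schwarz inequality applied to $\psi=\omega X+\omega'v$ then gives
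\begin{equation}\label{CS}
k^2\omega^2+\omega'^2/\alpha\ge1\qquad\mbox{on }[R,\infty).
\end{equation}

By \eqref{X}, we may take $\alpha=1$ and any $k^2\ge W(R)$. The choice $k^2=W(R)$ proves the first claim.

Now let $k^2=\max\{W(R)-1,2\}$ and $\alpha=1-k^{-2}$. On $[R,\infty)$, the bracket is at least $2(\psi-\alpha v-X/k^2)$. The previous case, used with $k^2+1$ in place of $k^2$, shows that
$$
\Big(\alpha v+\frac X{k^2}\Big)^2\le\Big(\alpha^2+\frac{k^2+1}{k^4}\Big)\Big(v^2+\frac{X^2}{k^2+1}\Big)\le\Big(1-\frac1{k^2}+\frac2{k^4}\Big)\psi^2\le\psi^2 .
$$
So \eqref{CS} holds, that is, $\omega'^2\ge(1-k^{-2})(1-k^2\omega^2)$ at $R$.

The second claim is trivial if $d\le0$, and it follows from the first if $d\ge\frac12$. Let $0<d<\frac12$. If $W\ge3$, then $1-k^2\omega^2=d$ and $k^{-2}=\omega^2/(1-d)<2\omega^2$. If $W<3$, then $\omega'^2\ge\frac12(1-2\omega^2)$. In both cases the claim follows.
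\end{proof}

Put $\Gamma_1(s)=s(1-s)^2$. Note that $0<\Gamma<\Gamma_1$ on $(0,\frac59]$.

\begin{lem}\label{A2}
Wherever $\omega\le\frac23$, we have $\omega'\ge y\,\Gamma_1(\omega)$.
\end{lem}
\begin{proof}
If it is not empty, the set $\{\omega\le\frac23\}$ is an interval starting at $0$. Let
$$
\Xi=r^2u\big(\omega'-y\Gamma_1(\omega)\big)=r^2\big(\mathcal U'-\omega^2(2-\omega)u'\big).
$$
Then $\Xi(0)=0$ and
$$
\Xi'=r^2u\big[(4-3\omega)\,\omega y\,\omega'-(2-\omega)d\big].
$$
At a point where $\Xi<0$ we have $\omega y>\omega'/(1-\omega)^2$. On $[0,\frac23]$ we also have $4-3\omega\ge\frac32(2-\omega)$ and $\frac32(1-2\omega^2)\ge(1-\omega)^2$. At such a point, Lemma \ref{A1} therefore gives
$$
\Xi'\ge r^2u\,(2-\omega)\Big(\frac{\omega'^2}{1-2\omega^2}-d\Big)\ge0 .
$$
Hence $\Xi$ cannot become negative.
\end{proof}

\begin{proof}[Proof of Lemma \ref{comp}]
At any $r>0$ where $\omega=\lambda$, Lemma \ref{A2} gives $\omega'>\lambda'$. So for each $R$, either $\omega>\lambda$ on $[R,\infty)$ or $\omega\le\lambda$ on $[0,R]$.

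\vskip3pt
\noindent$\bullet$ {\bf Case 1: $\omega>\lambda$ on $[R,\infty)$.}
The function $\Gamma_1$ increases on $[0,\frac13]$ to the value $\frac4{27}$, and then decreases to $\frac2{27}$ at $\frac23$. In particular $\frac12\lambda'\le\frac2{27}y$. If $\omega(R)\le\frac23$, then $\Gamma_1(\omega)\ge\frac12\Gamma_1(\lambda)$ at $R$. By \eqref{om2} and Lemma \ref{A2},
$$
\int_R^\infty(2-\lambda W)v^2dr>v^2\omega'\ge v^2y\,\Gamma_1(\omega)\ge\tfrac12v^2\lambda' .
$$
If $\omega(R)>\frac23$, then $2-\lambda W\ge\frac13+\frac56(2-\omega W)$ on $[R,\infty)$. Since $v'>-v$ by \eqref{X}, we have $\int_R^\infty v^2\ge\frac12v(R)^2$. By \eqref{om1} and \eqref{om2},
$$
\int_R^\infty(2-\lambda W)v^2dr\ge v^2\big(\tfrac16+\tfrac59(y-1)^+\big)>\tfrac2{27}v^2y\ge\tfrac12v^2\lambda' .
$$

\noindent$\bullet$ {\bf Case 2: $\omega\le\lambda$ on $[0,R]$.}
We introduce the polynomials
$$
\phi=s-\Gamma=2s^2-\tfrac49s^3,\qquad b=s-\tfrac12\Gamma,\qquad n=b-b'\Gamma=\phi-\tfrac12\phi'\Gamma=\tfrac{38}9s^3-\tfrac{20}9s^4+\tfrac8{27}s^5 .
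$$
All three are increasing on $[0,\frac59]$. We use, in this order, the bound $\chi\le\frac12\Gamma(\lambda)$, an integration by parts based on $(v^2y)'=(W-1-y^2)v^2$, the bound $\lambda'\le y\Gamma(\lambda)$, and $\lambda\ge\omega$. This gives
\begin{align*}
\int_0^R\big((\lambda-\chi)W-2\big)v^2dr-\tfrac12v^2\lambda'
&\ge\int_0^R\big(b(\lambda)W-2\big)v^2dr-\tfrac12\Gamma(\lambda)v^2y\\
&\ge\phi(\lambda)v^2y+\int_0^R\big(b(\lambda)+n(\lambda)y^2-2\big)v^2dr\\
&\ge\phi(\omega)v^2y+\int_0^R\big(b(\omega)+n(\omega)y^2-2\big)v^2dr=\int_0^R\Theta\,v^2dr,
\end{align*}
where the boundary terms are evaluated at $R$ and
$$
\Theta=\phi(\omega)(W-1)+\phi'(\omega)\,y\big(\omega'-\tfrac12\Gamma(\omega)y\big)+b(\omega)-2 .
$$
It remains to show that $\Theta>0$.

By \eqref{om1} and Lemma \ref{A2}, $\omega'/\omega\le y\le\omega'/\Gamma(\omega)$. On this range, the middle term of $\Theta$ is increasing as a function of $y$. Since $\omega\le\frac59$, it is at least
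$$
\frac{\phi'(\omega)}{2\omega}\Big(1+\frac{\phi(\omega)}\omega\Big)\omega'^2=\big(2+\tfrac{10}3\omega-\tfrac{20}9\omega^2+\tfrac8{27}\omega^3\big)\omega'^2\ge(2+2\omega)\,\omega'^2 .
$$
Also $\phi(\omega)(W-1)=(2-\frac49\omega)(1-d)$. Therefore
$$
\Theta\ge(2+2\omega)\,\omega'^2-\big(2-\tfrac49\omega\big)d+\big(\tfrac1{18}\omega+\omega^2-\tfrac29\omega^3\big).
$$
This is positive for $d\le0$. For $d\geq0$ we insert the bounds of Lemma \ref{A1}, namely $\omega'^2\ge(1-2\omega^2)d$ when $d\le\frac12$ and $\omega'^2\ge d-\omega^2$ when $d\ge\frac12$. The resulting lower bound is continuous in $d$, affine on $[0,\frac12]$ and increasing on $[\frac12,\infty)$. It is positive at $d=0$, and at $d=\frac12$ it equals
$$
\omega\big(\tfrac{23}{18}-\omega-\tfrac{20}9\omega^2\big)\ge\tfrac{53}{1458}\,\omega>0 .
$$
Hence $\Theta>0$, and the proof is complete.
\end{proof}

\end{document}
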